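# A Square-Root Law for Local Controls of Large Assemblies of Chaotic Elements

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how strongly logistic elements can be coupled before controllers of small dynamic range δ first fail to stabilize them. A mean field argument of Youssefmir and Huberman puts the critical coupling of their local controllers at order δ. We prove that the best attainable critical coupling is $\delta^{1/2+o(1)}$ for almost every mixing logistic map, and of exact order $\sqrt\delta$ for the fully chaotic one. It is attained by controllers that read only a clock and the present state of their own element. They reach the desired state exactly, in a time independent of the number of elements. A central controller cannot improve the exponent. We also show that, at the parameters of the original diffusive lattice, a saturated local law succeeds at every coupling.

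## 1 Introduction

Arrays of actuators, lasers and oscillators often contain too many elements for one processor to monitor. It is then natural to give each element its own controller, which sees that element alone and can change one of its parameters slightly. The design question is how much coupling such weak controllers can overcome, and how long they take when the array is large.

Youssefmir and Huberman [1] studied this question for lattices of logistic maps. Following Ott, Grebogi and Yorke [2], each of their controllers waits until its element comes near the desired state and then tries to hold it there. Their simulations show a critical coupling above which free elements dislodge controlled ones faster than new ones are captured. Their mean field estimate makes this coupling proportional to the dynamic range δ. It leaves open whether the limit comes from locality, from the small range, or from the strategy of capturing and holding.

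In this paper we show that the linear law can be beaten without giving up locality, and that the true limit is a square root. Our controllers first learn about their surroundings through the physical coupling. They then steer all elements along trajectories that arrive at the desired state together. The final obstruction is a stable oscillation that appears at arbitrarily weak coupling and that no controller of range δ can dislodge.

Section 2 states the result and constructs the controllers. Section 3 proves the estimate on which they rest and establishes the matching limit. Section 4 discusses the scope of the result.

## 2 The Model

Coupled map lattices [3] have been controlled by feedback at pinning sites [4, 5] and by localized optimal feedback [6]. These methods rest on the linearization about the target, whose limitations are examined in [7]. Small perturbations can also steer a low dimensional chaotic system quickly to a distant target [8]. The closest work for lattices is that of Pethel, Corron and Bollt [9, 10], who describe trajectories by symbolic dynamics and use local symbolic models for control. We know of no earlier determination of the range needed to control a logistic lattice from arbitrary initial states, uniformly in its size.

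Several of our tools are known. We use limiters [11], signalling through the controlled system [12, 13], and the views of a node in an anonymous network [14]. The expansion estimate adapts the bound periods of Benedicks and Carleson [15], which were applied to perturbed orbits in [16]. That weak coupling can create sinks was shown at the Feigenbaum point in [17].

The elements occupy a finite or infinite graph in which each site has $K$ neighbors. Let $A$ be the operator that averages over neighbors. The dynamics are

$$x_{n+1}=Wy_n,\qquad y_n^i=a_n^i\,x_n^i(1-x_n^i),\qquad W=(1-\epsilon)\mathbf 1+\epsilon A,\qquad |a_n^i-a|\le\delta. \tag{1}$$

An output $y_n^i$ above 1 is reflected about 1. On a ring this is the diffusive lattice of [1] (Eq. 11 there). The target is the homogeneous state $x_*=1-1/a$. Initial states are arbitrary with entries in $[\delta,1-\delta]$; some margin is needed because the zero state is fixed for all parameters. Norms are supremum norms.

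Write $f(x)=ax(1-x)$ with $3<a\le4$, and put $c=1/2$, $c_k=f^k(c)$ and $I=[c_2,c_1]$. We call $a$ *mixing* if $c_2<c$ and every subinterval of $I$ is mapped onto $I$ by some iterate. These parameters include 4 and have positive measure [15, 18].

A *local law* is a rule $a_n^i=\varphi_n(x_n^i)$, the same at every site. It may depend on $a,\epsilon,\delta$ and $K$, but not on the graph. We compare two critical couplings. Each is the supremum of those $\bar\epsilon\le1$ for which the stated property holds at all $0<\epsilon<\bar\epsilon$.

- For $\epsilon_{\rm loc}(\delta)$: some local law brings every initial state, on every such graph, exactly to the target within a common finite time.
- For $\epsilon_{\rm cen}(\delta)$: on every finite such graph, almost every initial state converges to the target under some choice of the $a_n^i$, made with complete information.

Clearly $\epsilon_{\rm loc}\le\epsilon_{\rm cen}$.

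**Theorem.** *Fix $K\ge1$.*

*(A) For Lebesgue almost every mixing $a$,*

$$\epsilon_{\rm loc}(\delta)=\delta^{1/2+o(1)},\qquad \epsilon_{\rm cen}(\delta)=\delta^{1/2+o(1)}\qquad(\delta\to0).$$

*For fixed $\gamma>0$, small δ and $0<\epsilon\le\delta^{1/2+\gamma}$, a local law reaches the target in $O(\log(1/\delta))$ steps.*

*(B) For $a=4$ and small δ,*

$$\sqrt\delta/18000\le\epsilon_{\rm loc}(\delta)\le\epsilon_{\rm cen}(\delta)\le120\sqrt\delta .$$

*For $0<\epsilon\le\sqrt\delta/18000$, a local law reaches the target in $O(\log^2(1/\delta))$ steps.*

The time in (A) has optimal order, since no control moves the lattice more than $4^n\delta$ from the homogeneous period two orbit in $n$ steps.

### Local Control I

Before treating small ranges, consider the values $a=3.9$ and $\delta=0.9$, at which the controllers of [1] typically fail for $\epsilon=0.517$. That paper mentions partial corrections but does not use them. They suffice to remove the transition.

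**Proposition.** *Let $a=3.9$ and $\delta\ge0.6$. Choose $a_n^i$ as the point of $[3.3,4.5]$ nearest to $x_*/(x_n^i(1-x_n^i))$. For every $0\le\epsilon\le1$ and $0<\mu<1/2$, all states with entries in $[\mu,1-\mu]$ reach the target in $O(\log(1/\mu))$ steps.*

*Proof.* The output $H(x)$ is the median of $3.3x(1-x)$, $x_*=29/39$ and $4.5x(1-x)$. Averaging by $W$ preserves any interval containing all outputs. After one step all states lie in $[\mu,0.825]$, where $H(x)\ge\min(1.5x,0.649)$. They therefore enter $[0.649,0.825]$ in $O(\log(1/\mu))$ steps. Now $H$ maps this interval into $[0.649,0.752]$, that one into $[x_*,0.752]$, and the last to $x_*$. ∎

### Local Control II

From now on δ is small and $h=\sqrt\delta/6$. For the lower bounds it suffices to treat two cases:

- (A) $a$ is typical in the sense of Section 3, $0<\gamma\le1$, and $\epsilon\le h^{1+\gamma}$;
- (B) $a=4$ and $\epsilon\le h/3000$.

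Implied constants depend only on $a$ and γ. We first plan a trajectory from a known state $p_0$ with entries in $I$, and then show how a local law carries it out.

**The reference trajectory.** For $0\le n\le T$ put

$$\rho_n=\rho_*e^{-\kappa(T-n)},\qquad \eta_n=\max(h,\rho_n),$$

where $\rho_*$ and κ are small and will be specified. Given $p_n$ with $n<T$, call site $i$ *clipped* if $|p_n^i-c|<\eta_n$. In that case let $z_n^i$ be the nearer of $c\pm\eta_n$, taking the plus sign in a tie. Otherwise let $z_n^i=p_n^i$. Set $p_{n+1}=Wf(z_n)$. All these values lie in $I$, and

$$|p_{n+1}^i-f(z_n^i)|\le\epsilon. \tag{2}$$

The clipping eventually far exceeds what the controllers can do. We replace it by much smaller corrections made earlier.

**The backward correction.** Let $Q=\sum_{k=0}^5(\mathbf 1-W)^k$. Since $\|\mathbf 1-W\|\le2\epsilon$, we have $\|Q-\mathbf 1\|\le3\epsilon$ and $\|WQ-\mathbf 1\|\le\delta^3$. Given a planned state $X_{n+1}$, define

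$$e_n=Q\big(X_{n+1}-Wf(z_n)\big),\qquad Y_n=f(z_n)+e_n. \tag{3}$$

If site $i$ is clipped and $\rho_n<h$, put $X_n^i=p_n^i$. Otherwise let $X_n^i$ be the real solution of $f(X_n^i)=Y_n^i$ on the same side of $c$ as $z_n^i$.

**Lemma 1.** *There are positive constants $\rho_*,M,\tau$, and a rate κ that is constant in case (A) and equals $1/\log(100/h)$ in case (B), with the following property. For small δ, any $T$, and any $X_T$ with $\|X_T-p_T\|\le\tau$, the recursion is defined for all $n<T$, and*

$$|e_n^i|\le\tfrac a2(z_n^i-c)^2,\qquad \|X_n-p_n\|\le M\rho_n. \tag{4}$$

The proof is in Section 3. Choose the least $T$ with $M\rho_0\le\delta^3$, so that $T=O(\kappa^{-1}\log(1/\delta))$.

To obtain $X_T$, note that preimages of $x_*$ are dense in $I$. Their orbits avoid $c$, since $c$ is not such a preimage in either case. Fix a finite $\tau/2$-dense set of them, all mapped to $x_*$ by $f^{T_1}$. Let $z_T^i$ be the member nearest to $p_T^i$, the smaller one in a tie, and put $z_n=f^{n-T}(z_T)$ up to $T'=T+T_1$.

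Start Eq. 3 from $X_{T'}\equiv x_*$, with no clipping for $n\ge T$. These $z_n^i$ stay a fixed distance from $c$, and $T_1$ is fixed. Backward induction gives $e_n=O(\epsilon)$ and $X_n-z_n=O(\epsilon)$ for $n\ge T$. Hence $\|X_T-p_T\|\le\tau$ and Lemma 1 applies. The resulting plan has three properties.

1. $X_0=p_0+O(\delta^3)$, $WY_n=X_{n+1}+O(\delta^3)$, and $X_{T'}\equiv x_*$.
2. $Y_n^i\le c_1-h^2$.
3. Either $Y_n^i=f(X_n^i)$, or $|X_n^i-c|<h$ and $|Y_n^i-f(X_n^i)|\le6h^2$.

The plan is computed from $p_0$ by operations at single sites and at most $r=7T'$ rounds of averaging over neighbors.

**Gathering information.** Fix a grid of mesh $\mu=16^{-r}\delta^3$ in $[0,1]$. Let $V_0^i$ be $x_0^i$ rounded to a grid point in $[\delta,1-\delta]$. Define the *view* $V_{n+1}^i$ to consist of $V_n^i$ and the multiset of the neighbors' $V_n^j$. There are finitely many views of each depth. By induction, anything computed from $V_0$ with $n$ rounds of averaging is, at site $i$, a function of $V_n^i$.

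During the first $2r$ steps the controllers collect views while aiming at the outputs $g(x)=\min(f(x),c_1-ah^2)$. The lattice moves meanwhile, so its state at time $2r$ must be predicted. Put $u_n^{(0)}\equiv x_*$, and for $k\ge1$ let

$$u_0^{(k)}=V_0,\qquad u_{n+1}^{(k)}=(1-\epsilon)g(u_n^{(k)})+\epsilon Ag(u_n^{(k-1)}).$$

Since $g$ is 4-Lipschitz, induction shows that $u_n^{(k)}$ is within $8^n\epsilon^k$ of $(Wg)^n(V_0)$. We take $p_0=u_{2r}^{(r)}$, whose error is at most $(64\epsilon)^r\le\delta^3$.

The entries of $p_0$ lie in $I$. Indeed, after one step all the $u$'s lie in $[\delta,c_1]$, and each further step turns a lower bound $m$ into $\min(1.5m,c_2)$. Computing $p_0$ takes $r$ rounds, so $V_{2r}^i$ determines the whole plan at site $i$.

**Signalling through the coupling.** At each time $n<2r+T'$, assign a codeword to every pair consisting of a grid point and a view of depth $\min(n,2r)$. The codeword is a real number within μ of the grid point. A site rounds its intended output to the grid and outputs the codeword for that point and its view. Its next state is

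$$(1-\epsilon)y^i+\frac\epsilon K\sum_{j\sim i}y^j .$$

Regard this as a linear form in the codewords. The site's own codeword is the only one with coefficient above $1/2$, and the rest of the form determines the multiset of its neighbors' codewords. There are finitely many forms. Choosing the codewords off finitely many hyperplanes gives distinct forms distinct values. The single number $x_{n+1}^i$ then determines the site's next view, so the controller needs no wires and no memory beyond its clock.

The intended output is $g(x_n^i)$ for $n<2r$, and $Y_{n-2r}^i$ for $2r\le n<2r+T'$. At time $2r+T'$ the output is exactly $x_*$. An output $y$ is produced by setting $a_n^i=y/(x_n^i(1-x_n^i))$. This defines a local law; at values of $x$ that cannot occur we set $\varphi_n(x)=a$.

**The range used.** Rounding changes $x_{2r}$ by at most $2\cdot16^r\mu$. Thus $x_{2r}=p_0+O(\delta^3)$, and property 1 gives $x_{2r+n}=X_n+O(\delta^3)$ for all $n\le T'$. These errors do not accumulate, because each output is set afresh.

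By properties 2 and 3 and the definition of $g$, every output is at most $1-h^2/2$. It also either equals $f(x)+O(\delta^3)$, or comes from a state within $2h$ of $c$ and differs from $f(x)$ by at most $6h^2+O(\delta^3)$. Inductively all states remain in $[h^2/2,1-h^2/2]$. Therefore

$$|a_n^i-a|=\frac{|y_n^i-f(x_n^i)|}{x_n^i(1-x_n^i)}$$

is $O(\delta^2)$ in the first case and at most $25h^2<\delta$ in the second.

The law is thus admissible and reaches the target in $O(T)$ steps. Afterwards each site outputs $x_*$ whenever its range permits, which erases small disturbances in one step. Given Lemma 1, this proves the lower bounds and control times in the Theorem.

## 3 The Dynamics of the Controlled Assembly

Put $D_k=(f^{k-1})'(c_1)$ for $k\ge1$. Avila and Moreira [19, 20] proved that almost every mixing parameter has the following two properties. We call such parameters *typical*.

- **(F1)** $|D_k|=e^{\chi k+o(k)}$ for some $\chi>0$, and $|c_k-c|\ge1/(Ck^2)$ for some $C$.
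- **(F2)** The sequence $c_k$ is equidistributed for a measure equivalent to Lebesgue measure on $I$.

The exponential growth in (F1) has these known consequences.

- **(F3)** Orbit segments that avoid a fixed neighborhood of $c$ expand uniformly and exponentially [21].
- **(F4)** $|(f^n)'(x)|$ has a positive lower bound over all $n,x$ with $f^n(x)=c$. There are also $r_0>0$ and $\lambda_0>1$ such that every interval $J\subset I$ with $|f^n(J)|\le r_0$ has $|J|\le\lambda_0^{-n}$ [22, 23].
- **(F5)** $Z=\sum_{k\ge1}1/D_k\ne0$ [24].

The next lemma uses only (F1), which also holds at $a=4$.

**Lemma 2.** *Let $1\le j\le\ell$, $u_j=c_j+\omega_j$, and $u_k=f(u_{k-1})+\omega_k$ for $j<k\le\ell$. Put*

$$\Omega=\sum_{k=j}^\ell|\omega_k/D_k|,\qquad \theta=\Omega\,\ell^3\max_{k\le\ell}|D_k|.$$

*If θ is sufficiently small, then $|u_k-c_k|\le2\Omega|D_k|$ and*

$$u_k-c_k=D_k\Big(\sum_{i=j}^k\frac{\omega_i}{D_i}+O(\theta\Omega)\Big). \tag{5}$$

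*For any points within $2\Omega|D_k|$ of $c_k$, the product of the values of $f'$ over $k_1\le k<k_2\le\ell$ is $(1+O(\theta))D_{k_2}/D_{k_1}$.*

*Proof.* The numbers $t_k=(u_k-c_k)/D_k$ satisfy

$$t_{k+1}=t_k\Big(1+\frac{u_k-c_k}{2(c_k-c)}\Big)+\frac{\omega_{k+1}}{D_{k+1}}.$$

While $|t_k|\le2\Omega$, (F1) bounds the sum of $|u_k-c_k|/|c_k-c|$ by $O(\theta)$. This gives Eq. 5 at the next index and closes the induction. The last claim follows from $f'(u)/f'(c_k)=1+(u-c_k)/(c_k-c)$. ∎

### Typical Elements

Fix one site of the reference trajectory and drop its index. Write $d_n=|z_n-c|\ge\eta_n$ and $\Pi_{k,n}=\prod_{k\le j<n}|f'(z_j)|$.

**Lemma 3.** *In case (A) there are $0<b\le1$ and $\Lambda>1$ such that, for all sufficiently small $\rho_*$ and κ, small δ, and $0\le k<n\le T$,*

$$\Pi_{k,n}\ge b\,\eta_n\Lambda^{n-k}.$$

*If the site is clipped at time $n$, then $\Pi_{k,n}\ge b\Lambda^{n-k}$.*

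*Proof.* Let $U=(c-\Delta,c+\Delta)$ with Δ small, and take $\rho_*<\Delta$.

*Free stretches.* Suppose $x\in I$, $f^k(x)\notin U$ for $k<n$, and $f^n(x)\in\overline U$. We claim that the monotone branch of $f^n$ through $x$ covers $(c-3\Delta,c+3\Delta)$. Otherwise an endpoint of the branch maps into this interval, and that endpoint is sent to $c$ by some $f^k$ with $k<n$. Then $f^{n-k}$ maps the segment between $c$ and $f^k(x)$ into $(c-3\Delta,c+3\Delta)$. Now (F1) gives $n-k\ge(3C\Delta)^{-1/2}$, while (F4) gives $\Delta\le\lambda_0^{-(n-k)}$. These are incompatible for small Δ.

The Koebe distortion principle [25] and (F4) therefore give $|(f^n)'(x)|\ge4b_0$, with $0<b_0\le1$ independent of Δ.

Outside $U$ there is no clipping, so by Eq. 2 the reference sequence follows $f$ with errors at most ε. By (F3) and compactness there is $n_0=n_0(\Delta)$ such that, for small ε, stretches outside $U$ with length between $n_0$ and $2n_0$ expand by at least 2. Shorter ones that end by entering $U$ expand by at least $2b_0$, again by compactness.

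Take $\Lambda\le2^{1/(2n_0)}$. A stretch of length $n$ outside $U$ then expands by at least $b_0\Lambda^n$ if it ends by entering $U$. In any case it expands by at least $b(\Delta)\Lambda^n$ for some $b(\Delta)>0$.

*Bound periods.* Suppose $z_j\in U$. Put $q=d_j^2+\epsilon$ and define $\nu>0$ by $1-2\nu=1/(1+\gamma)$. Since $\epsilon\le d_j^{1+\gamma}$, we have $d_j\ge q^{1-2\nu}/2$. Let ℓ be the first index with $|D_\ell|\ge q^{\nu-1}$. By (F1), $\ell\le C_1\log(1/q)$.

Apply Lemma 2 to $u_k=p_{j+k}$, from $k=1$ until the first of index ℓ, time $T$ and the next clipping. Here $\Omega=O(q)$ and $\theta=O(q^\nu\log^3(1/q))$, which is small when Δ and ε are. It follows that $|u_k-c|\ge1/(2C\ell^2)$. On the other hand, $\eta_{j+k}\le d_je^{\kappa\ell}\le q^{1/4}$ if $C_1\kappa\le1/4$. So no clipping occurs at times $j+1,\dots,j+\ell$, and

$$\Pi_{j,j+k}\ge a\,d_j|D_k|\qquad(1\le k\le\ell,\ j+k\le T). \tag{6}$$

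A complete bound period, $k=\ell$, thus expands by at least $q^{-\nu}$. This exceeds $\Lambda^\ell/b_0$ if Δ is small and $\log\Lambda\le\nu/(2C_1)$. An incomplete one expands by at least a constant times $\eta_{j+k}\Lambda^k$, provided $\kappa+\log\Lambda\le\chi/2$.

Finally, split the times from $k$ to $n$ into alternating free stretches, possibly empty, and bound periods. Each complete bound period cancels the factor $b_0$ of the stretch before it. What remains costs a constant, or a constant times $\eta_n$ if it ends in an incomplete bound period. The latter cannot happen when $n$ is a clipping time. ∎

*Proof of Lemma 1, case (A).* Put $\lambda=\sqrt\Lambda$ and $M_0=2/b$. Choose $0<\alpha\le1/4$ with $(1+\alpha)^2\le(1-\alpha)\lambda$, and require $e^\kappa\le1+\alpha$. At each site define weights by

$$w_0=M_0,\qquad v_n=\min(w_n,\,M_0,\,\alpha d_n/\eta_n),\qquad w_{n+1}=|f'(z_n)|\,v_n/\lambda .$$

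For $n\ge1$ this gives

$$w_n=\min_{k<n}\Big[\min(M_0,\alpha d_k/\eta_k)\,\lambda^{k-n}\,\Pi_{k,n}\Big]. \tag{7}$$

By Lemma 3, $\alpha b\eta_n\le w_n\le M$, where $M=4M_0$.

We claim that $w_n\ge2$ at clipping times. A term of Eq. 7 with first factor $M_0$ is at least $M_0b=2$. Any other term is at least $\alpha b\lambda^{n-k}$ and has $d_k<M_0\rho_*/\alpha$. Since $c$ is not periodic, the time from such a $k$ to the next clipping exceeds any given bound once $\rho_*$ and ε are small. This proves the claim.

We now show by backward induction, at all sites together, that

$$|X_n-p_n|\le\rho_nw_n .$$

This holds at $n=T$ with $\tau=\alpha b\rho_*^2$. Assume it at time $n+1$ and put $s=\rho_nv_n\le\alpha d_n$. Since $w_{n+1}\ge\alpha bh$ and $\epsilon/h\to0$, Eq. 3 gives

$$|e_n|\le\rho_{n+1}(w_{n+1}+3\epsilon M)\le(1+\alpha)\rho_{n+1}w_{n+1}\le2a(1-\alpha)d_ns .$$

In particular $|e_n|\le ad_n^2/2$. Moving $z_n$ by $s$ in either direction changes $f$ by at least $as(2d_n-s)\ge|e_n|$. So the preimage of $Y_n$ exists and is within $s$ of $z_n$.

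At an unclipped site, $s\le\rho_nw_n$ finishes the step. At a clipped site, either $X_n=p_n$, or $\eta_n=\rho_n$ and $|X_n-p_n|\le\rho_n+s\le2\rho_n\le\rho_nw_n$. ∎

### Fully Chaotic Elements

At $a=4$ an explicit weight removes the loss in the exponent.

*Proof of Lemma 1, case (B).* Put $\rho_*=10^{-3}$, $\beta=1-\kappa$ and $\sigma_n=\eta_n/100$. For small δ we have $e^\kappa\le1.01$ and $\beta\ge3/4$. Also $e^\kappa4^\beta\le4$, and $u^\beta\le2.72u$ for $u\ge h/100$. We prove by backward induction that

$$|X_n^i-p_n^i|\le4\rho_n\big(f(p_n^i)+\sigma_n\big)^\beta . \tag{8}$$

This holds at $n=T$ with $\tau=4\cdot10^{-8}$, and it gives $M=5$.

Fix a site. Write $\rho=\rho_n$, $\sigma=\sigma_n$, $s=f(z_n)$ and $t=2|z_n-c|$, so that $t^2=1-s$ and $t\ge2\eta_n$. By Eq. 2, $f(p_{n+1})\le4st^2+4\epsilon$. The derivative of $u^\beta$ exceeds $1/2$ on $(0,2]$, and $\sigma_{n+1}+12\epsilon\le1.5\sigma$. Hence

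$$|e_n|\le4\rho_{n+1}\big[(4st^2+4\epsilon+\sigma_{n+1})^\beta+4\epsilon\big]\le4e^\kappa\rho\,(4st^2+1.5\sigma)^\beta . \tag{9}$$

As $\rho\sigma\le t^2/400$, it follows that $|e_n|\le44\rho t^2+16.5\rho\sigma\le t^2/10$. This gives the first bound in Eq. 4. The preimage $X$ of $Y_n$ satisfies

$$|X-z_n|=\frac{|e_n|}{2\big(t+\sqrt{t^2-e_n}\big)}\le\frac{|e_n|}{4t\,\big(1-|e_n|/(2t^2)\big)}. \tag{10}$$

Suppose first that $t^2\ge1/2$. The site is unclipped and $u=s+\sigma\le0.51$, so $4st^2+1.5\sigma\le4t^2u(1-\sigma/3)$. Using $t^{2\beta}\le t(1-s/4)$ in Eq. 9, we get

$$|e_n|\le16\rho\,t\,u^\beta(1-s/4)(1-\sigma/4)\le16\rho\,t\,u^\beta(1-u/8).$$

Then $|e_n|/(2t^2)\le31\rho u\le u/8$, and Eq. 10 gives Eq. 8.

Suppose next that $t^2<1/2$, so that $s>1/2$. Subadditivity of $u^\beta$ and the bound $\sigma/t\le1/200$ give

$$|X-z_n|\le\frac{4.04\rho\,(4s^\beta t^{3/2}+4.1\sigma)}{3.8\,t}\le\rho\,(4.3s^\beta\sqrt t+0.03)\le4\rho s^\beta .$$

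This settles unclipped sites. At a clipped site either $X_n=p_n$, or $t=2\rho$. In the latter case the middle bound is below ρ, so $|X_n-p_n|\le2\rho$, and Eq. 8 holds because $f(p_n)>1/2$. ∎

### Loss of Control

It remains to bound $\epsilon_{\rm cen}$ from above. Take any finite bipartite $K$-regular graph, such as an even ring. Without control, states that are constant on each of the two classes obey

$$P_{k+1}=(1-\epsilon)f(P_k)+\epsilon f(R_k),\qquad R_{k+1}=(1-\epsilon)f(R_k)+\epsilon f(P_k).$$

Starting from $(P_0,R_0)=(c,\xi)$, we seek ε and ξ such that

$$P_m=\xi,\qquad R_m=c. \tag{11}$$

The two classes then follow one cycle of period $2m$, half a period apart. Its points are $\zeta_k=P_k$ and $\zeta_{m+k}=R_k$ for $0\le k\le m$.

Choose positive numbers $L_k\ge|f'(\zeta_k)|$ and put $B_k=\prod_{1\le j<k}L_j$ for $1\le k\le2m$. Extend $B_k$ periodically, so that $B_0=B_{2m}$.

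**Lemma 4.** *Suppose $\varrho>0$ satisfies $\varrho B_{2m}<x_*-c$ and*

$$\sum_{k=0}^{2m-1}\frac{E_k}{B_{k+1}}\le\varrho,\qquad\text{where } E_k=4\varrho^2B_k^2+4\epsilon\varrho B_{k+m}+\delta. \tag{12}$$

*Then the state $(c,\xi)$ has a neighborhood from which no admissible control leads to the target, even asymptotically.*

*Proof.* For $1\le k\le2m$ put $r_k=B_k\sum_{j<k}E_j/B_{j+1}\le\varrho B_k$, and extend periodically. Suppose a site is within $r_k$ of $\zeta_k$ and its neighbors are within $r_{k+m}$ of $\zeta_{k+m}$. Control moves an output by at most $\delta/4$, and reflection does not increase its distance from any point of $[0,1]$. The next deviation is therefore at most $|f'(\zeta_k)|r_k+E_k\le r_{k+1}$; at $k=0$ this uses $f'(c)=0$. So every $2m$ steps one class returns to within $\varrho B_{2m}$ of $c$. ∎

To solve Eq. 11 we use the Poincaré–Miranda theorem. It says that two continuous functions on a rectangle have a common zero if one has opposite signs on the vertical sides and the other has opposite signs on the horizontal sides.

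Let $G(x)=\sum_{k\ge1}f^k(x)/D_k$, a continuous function on $[0,1]$. Apply Lemma 2 to $P_k$, with $\omega_k=\epsilon(f(R_{k-1})-f(P_{k-1}))$. If $m\to\infty$ and $\epsilon m^3\max_{k\le m}|D_k|\to0$, it gives, uniformly in ξ,

$$P_m-c_m=\epsilon D_m\big(G(\xi)-G(c)+o(1)\big). \tag{13}$$

*Proof of the upper bound in (B).* Here $c_k=0$ and $D_k=-4^{k-1}$ for $k\ge2$, so $G(c)=1$ and $G(0)=0$. Put $\epsilon=s\,16^{-m}$ and $\xi=t\,4^{-m}$, with $(s,t)\in[1,5]\times[1/2,1]$. Eq. 13 and the identity $f(\sin^2\phi)=\sin^2 2\phi$ give

$$4^m(P_m-\xi)=s/4-t+o(1),\qquad R_m=f^m(\xi)+O(4^m\epsilon)=\sin^2\!\sqrt t+o(1).$$

Since $\sin^2\!\sqrt{1/2}<1/2<\sin^21$, the sign conditions hold. Thus Eq. 11 has a solution for every large $m$.

Take $L_k=4$ and $\varrho=256^{-m}$. The sum in Eq. 12 is at most $\varrho/4+4\delta/3+o(\varrho)$, so Lemma 4 applies when $\delta\le\varrho/2$. For the largest such $m$, control fails at a coupling $\epsilon\le5\sqrt{512\,\delta}<120\sqrt\delta$. ∎

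*Proof of the upper bound in (A).* The identity $c_{k+1}=a/4-f'(c_k)^2/(4a)$ can be written as

$$\frac{c_{k+1}}{D_{k+1}}=\frac a{4D_{k+1}}-\frac{1-2c_k}{4D_k}.$$

Summing gives $G(c)=(a-1)Z/2$, whereas $G(x_*)=(a-1)Z/a$. By (F5), $S=G(x_*)-G(c)$ is nonzero.

Fix an interval about $x_*$, with closure interior to $I$, on which $|G-G(x_*)|<|S|/5$. Consider only those $m$ for which $c_m$ lies in it. By (F2) they have positive density, so the ratio of consecutive ones tends to 1.

Fix a small $\nu>0$, and then $0<\alpha\le\nu$ with $\alpha\chi<(\nu/2)\log\lambda_0$. For $(s,t)\in[1/2,3]\times[1,2]$ put

$$\epsilon_0=e^{-(2-\nu)\chi m},\qquad \epsilon=s\epsilon_0,\qquad \xi=c_m+tS\epsilon_0D_m .$$

By Eq. 13, for large $m$ the quantity $(P_m-\xi)/(S\epsilon_0D_m)$ lies between $3s/4-t$ and $5s/4-t$. It is negative at $s=1/2$ and positive at $s=3$.

Let $\ell=\lfloor(2-\nu-\alpha)m\rfloor$. Lemma 2 applies with $j=m$ to both sequences $u_{m+k}=f^k(\xi)$ and $u_{m+k}=R_k$. For each of them $\Omega=O(\epsilon_0)$ and $\theta\le e^{-\alpha\chi m+o(m)}$. In particular,

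$$f^{\ell-m}(\xi)=c_\ell+S\epsilon_0D_\ell\,(t+o(1)).$$

As $t$ varies, this covers a subinterval of $I$ of length $e^{-\alpha\chi m+o(m)}$. By (F4), its image after $\lceil\nu m/2\rceil$ steps has length above a fixed constant. By mixing, it covers $I$ after a bounded number of further steps. Since $2m-\ell\ge\nu m$, there are $t',t''\in[1,2]$ at which $f^m(\xi)$ equals $c_2$ and $c_1$, respectively.

To compare $R_m$ with $f^m(\xi)$, use the derivative estimate of Lemma 2 up to index ℓ, and $|f'|\le4$ for the at most $2\nu m+1$ remaining steps. For small ν this gives

$$|R_m-f^m(\xi)|\le\epsilon\,e^{\chi m+O(\nu m)}\to0 .$$

Thus $R_m-c$ has opposite signs at $t'$ and $t''$, for every $s$, and Eq. 11 has a solution.

Take $L_k=|f'(\zeta_k)|$ for $k<\ell$ and $L_k=4$ afterwards. By Lemma 2, $B_k=e^{\chi k+O(\nu m)}$ for $1\le k\le2m$. The sum in Eq. 12 is then at most

$$e^{C_2\nu m}\big(\varrho^2e^{4\chi m}+\varrho\,e^{-\chi m}+\delta\big),$$

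with $C_2$ independent of ν. For small ν and large $m$, Lemma 4 applies with $\varrho=e^{-(4\chi+2C_2\nu)m}$ whenever $\delta\le e^{-(4\chi+4C_2\nu)m}$. For the largest allowed $m$, control fails at a coupling $\epsilon\le3\epsilon_0\le\delta^{1/2-O(\nu)}$. Since ν is arbitrary, the Theorem is proved. ∎

## 4 Conclusion

We have shown that local controllers of range δ can stabilize arbitrarily large diffusive assemblies of logistic elements up to a coupling of about $\sqrt\delta$, in a time that does not grow with the assembly. A central controller first fails at the same scale, so locality costs nothing in the exponent.

We add two remarks on scope. First, the critical couplings mark the first failure of control. The obstruction occurs in narrow windows of ε and for an open but small set of initial states, and control may be possible again at stronger coupling. Part (A) does not identify individual parameters. For $a=3.9$ our result is the Proposition, and we have not treated the additively coupled lattice that also appears in [1].

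Second, the Theorem is asymptotic and its constants are not optimized. The law that attains it needs an accurate model, a common starting time and very precise measurements. Much of that precision is spent on signalling, and could be saved if neighboring controllers exchanged their views over wires. Whether a smooth, time independent local law can reach the same exponent remains open.
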